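\documentclass[leqno]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\g{\mathfrak g}
\newcommand\tg{\tilde{\mathfrak g}}
\newcommand\z{\mathfrak z}
\newcommand\tz{\tilde{\mathfrak z}}
\newcommand\sa{\mathfrak s}
\newcommand\qa{\mathfrak q}
\newcommand\la{\mathfrak l}
\newcommand\ta{\mathfrak t}
\newcommand\ca{\mathfrak c}
\newcommand\fa{\mathfrak a}
\newcommand\Ss{\mathbf S}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\git{/\!\!/}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\rk{rk}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\title{A uniform classification of semisimple cyclic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

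\begin{document}
\maketitle

\begin{abstract}
Elashvili, Jibladze and Kac classified the semisimple cyclic elements of semisimple Lie algebras by means of tables of nilpotent orbits and computer calculations. We prove the classification without either. Both the reduction to distinguished nilpotent elements and the appearance of the root hyperplanes of type A are derived from one identity for the Casimir operator of a Cartan subalgebra.
\end{abstract}

\section{Introduction}

Fix a semisimple Lie algebra $\g$ over an algebraically closed field $\mathbb F$ of characteristic zero, a nilpotent element $e\ne0$ of $\g$, and an $\mathfrak{sl}(2)$-triple $\sa=\{e,h,f\}$. Write $\g_j$ for the $j$-eigenspace of $\ad h$. The largest eigenvalue $d$ is the \emph{depth} of $e$, and the elements $e+F$ with $0\ne F\in\g_{-d}$ are its \emph{cyclic elements}. The problem is to determine the set
\[
\Ss_\g(e)=\{F\in\g_{-d}\mid e+F\text{ is semisimple}\}.
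\]
If this set is not empty, $e$ is said to be of \emph{semisimple type}. Semisimplicity can be tested in each simple ideal separately, so it is enough to treat simple $\g$.

The subject goes back to Kostant \cite{Ko} and Springer \cite{Sp}, and its general theory is due to Elashvili, Kac and Vinberg \cite{EKV}. Semisimple cyclic elements are the input of the generalized Drinfeld--Sokolov construction of integrable hierarchies \cite{DSKV}.

Let $Z(\sa)$ be the centralizer of $\sa$ in the adjoint group and $\z$ its Lie algebra. One calls $e$ \emph{distinguished} if $\z=0$, and one puts $\rk e=\dim\g_{-d}\git Z(\sa)$. We need two earlier results, both of which have case-free proofs.

\begin{Theorem}[{\cite[Theorem 1.1, Proposition 2.2]{EKV}}]\label{ekv}
Let $e$ be of semisimple type in a simple Lie algebra $\g$. Then $d$ is even, $\Ss_\g(e)$ contains a dense open subset of $\g_{-d}$, and every element of $\Ss_\g(e)$ has a closed $Z(\sa)$-orbit.
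\end{Theorem}

\begin{Theorem}[{\cite[\S2]{DK}}]\label{dk}
Let a reductive group $H$ with Lie algebra $\mathfrak h$ act linearly on $V$, and let $v\in V$ have a closed orbit. Then $\ca_v=\{x\in V\mid\mathfrak hx\subseteq\mathfrak hv\}$ has dimension at most $\dim V\git H$. If equality holds, $H\ca_v$ is the union of all closed orbits.
\end{Theorem}

In the case of equality the representation is called \emph{polar} and $\ca_v$ a \emph{Cartan subspace}. For $e$ of semisimple type, a \emph{reducing subalgebra} is a semisimple subalgebra $\qa\supseteq\sa$ such that $Z(\sa)\qa_{-d}$ is dense in $\g_{-d}$. If $\g$ is the only one, $e$ is \emph{irreducible}.

The classification of Elashvili, Jibladze and Kac \cite{EJK} consists of the following two theorems. They are Theorem 1.7, with formula (2.14), and Theorem 3.1 of the arXiv version, whose numbering we use.

\begin{Theorem}\label{A}
Let $e$ be of semisimple type in a simple Lie algebra $\g$. The representation of $Z(\sa)$ in $\g_{-d}$ is polar, and there is a reducing subalgebra $\qa$ such that $\qa_{-d}$ is a Cartan subspace and $e$ is distinguished in $\qa$. Moreover,
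\[
\Ss_\g(e)=Z(\sa)\,\Ss_\qa(e).
\]
If $\g$ is simply laced, one can take for $\qa$ the derived algebra of the centralizer of a Cartan subalgebra of $\z$.
\end{Theorem}

In particular, irreducible elements are distinguished, so the next theorem applies to them.

\begin{Theorem}\label{B}
Let $e$ be distinguished and of semisimple type in a simple Lie algebra $\g$, and let $r=\dim\g_{-d}$. There is a linear isomorphism of $\g_{-d}$ onto the hyperplane $z_0+\dots+z_r=0$ of $\mathbb F^{r+1}$ which takes $\Ss_\g(e)$ to the set of points with pairwise distinct coordinates.
\end{Theorem}

The proof constructs the isomorphism: up to scalars, the differences $z_i-z_j$ are the eigenvalues of an explicit commuting family of operators.

The two theorems together determine $\Ss_\g(e)$ in all cases. Indeed, the projection of $e$ to any simple ideal of $\qa$ is distinguished, hence non-zero. Projecting a semisimple cyclic element shows that it has depth $d$ and is of semisimple type. Thus \emph{$e+F$ is semisimple exactly when $F$ is $Z(\sa)$-conjugate to an element of $\qa_{-d}$ whose component in each simple ideal of $\qa$ has pairwise distinct coordinates.}

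In \cite{EJK}, polarity and Theorem \ref{A} are verified orbit by orbit. Theorem \ref{B} is obtained there from the list of irreducible elements, by a matrix calculation in type D and by factoring coefficients of characteristic polynomials on a computer in types F$_4$, E$_7$, E$_8$. The authors ask for uniform arguments. The later papers \cite{DSJKV,JK} build on the same verification, and \cite{DSJKV} records an unfinished attempt at a general proof of polarity. The proofs of Theorems \ref{A} and \ref{B} below use no result of \cite{EJK} and no list of nilpotent orbits.

Several ideas are borrowed. The cyclic grading and the passage to the centralizer of a stabilizer come from \cite[\S\S2,\,3]{EKV}. Our main identity \eqref{casimir} was suggested by the Sugawara construction and by the Kac--Peterson realizations of basic representations \cite{KP}, although neither is used. The diagonalization in Proposition \ref{diag} is \'E.~Cartan's argument for flat bilinear forms, see \cite{Mo}. The limit argument in Lemma \ref{planes} is the usual derivation of Kohno's relations and Veselov's $\vee$-conditions, see \cite{FV}.

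Section 2 contains the identity and the proof of Theorem \ref{A}, and Section 3 the proof of Theorem \ref{B}. Section 4 is a complement on the reformulation of the answer through a product on $\g_{-d}$. We prove it when $\rk e=\dim\g_{-d}$, using a short list from \cite{EKV}, and we show that its other cases need correction. We do not recompute the tables of \cite{EJK} or the isomorphism types of these algebras.

By the Lefschetz principle we may take $\mathbb F=\C$, and we do so from now on.

\section{The Casimir identity and reducing subalgebras}

\noindent\textbf{2A.}
In 2A and 2B, $\g$ is semisimple and $e$ has even depth $d$. Put
\[
V=\g_{-d},\qquad M=\{u\in\g_2\mid[e,u]=0\},\qquad m=d+2.
\]
Let $\kappa$ be the invariant form for which the long roots of each simple ideal have square length $2$. Reducing degrees modulo $m$ gives a grading by $\mathbb Z/m\mathbb Z$, with
\[
\g^0=\g_0,\qquad\g^k=\g_k\oplus\g_{k-m}\quad(0<k<m).
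\]
In particular $\g^1=\g_1$ and $\g^2=\g_2\oplus V$. For $F\in V$ the centralizer $\ta$ of $e+F$ is graded. The centralizer of $e$ in $\g_0$ is $\z$, so $\ta^0$ equals $\z_F=\{z\in\z\mid[z,F]=0\}$.

An automorphism of finite order of a non-zero semisimple Lie algebra fixes a regular semisimple element \cite{BM}. If $e+F$ is semisimple, then $\ta$ is reductive, and we can apply this fact to the grading automorphism of $[\ta,\ta]$. This gives the familiar statement (cf.\ \cite{Sp,EKV}):
\begin{equation}\label{regular}
\text{if $e+F$ is semisimple and $\z_F=0$, then $\ta$ is a Cartan subalgebra.}
\end{equation}

\begin{Proposition}\label{key}
Let $\g$ be simply laced, $F\in\Ss_\g(e)$ and $\z_F=0$.
\begin{itemize}
\item[(a)] The element $e$ is distinguished.
\item[(b)] For each $y\in V$ there is a unique $u_F(y)\in M$ with $[u_F(y),F]=[e,y]$. One has
\[
[u_F(y),u_F(y')]=0,\qquad[u_F(y),y']=[u_F(y'),y].
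\]
\item[(c)] The space $[M,F]$ lies in the span of the elements $[u_F(y),y']$, $y,y'\in V$.
\end{itemize}
\end{Proposition}

\begin{proof}
By \eqref{regular}, $\ta$ is a Cartan subalgebra. We have $\ta^0=0$, and also $\ta^1=0$ because $\g_1$ consists of nilpotent elements. Choose $\kappa$-dual bases $t_i\in\ta^{k_i}$, $t^i\in\ta^{m-k_i}$ of $\ta$, where $2\le k_i<m$. Split them into parts of positive and negative degree:
\[
t_i=p_i+q_i\in\g_{k_i}\oplus\g_{k_i-m},\qquad t^i=p^i+q^i\in\g_{m-k_i}\oplus\g_{-k_i}.
\]
All roots have square length $2$, so $\Omega=\sum\ad t_i\,\ad t^i$ is multiplication by $2$ on $\ta^\perp=[\g,e+F]$.

Since $\ta^0=0$, we have $h\in\ta^\perp$. From $[t^i,h]=mq^i-(m-k_i)t^i$ and $[q_i,q^i]\in\g_{-m}=0$ we get
\[
2h=\Omega h=m\sum[p_i,q^i].
\]
Now let $x\in\g_j\cap\ta^\perp$. The tensor $\sum t_i\otimes t^i$ is symmetric, so $\sum q_i\otimes p^i=\sum q^i\otimes p_i$. Hence the component of degree $j$ of the equation $2x=\Omega x$ reads
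\[
2x=\sum\bigl([p_i,[q^i,x]]+[q^i,[p_i,x]]\bigr)=2\sum[p_i,[q^i,x]]-\frac2m[h,x].
\]
That is,
\begin{equation}\label{casimir}
\Bigl(1+\frac j{d+2}\Bigr)x=\sum_i[p_i,[q^i,x]]\qquad\text{for }x\in\g_j\cap\ta^\perp.
\end{equation}

For $j=-d$ the right side vanishes, so $V\cap\ta^\perp=0$. The space $[\z,F]=[\z,e+F]$ lies in this intersection. Therefore $\z=\z_F=0$, which is (a).

The space $\ta^2$ consists of the sums $u+y$ with $u\in M$, $y\in V$ and $[u,F]=[e,y]$. Its projection to $V$ is injective, because elements of $\g_2$ are nilpotent. It is also surjective, because $V\cap\ta^\perp=0$ gives $\dim V\le\dim\ta^{m-2}=\dim\ta^2$. This defines $u_F$. The two relations in (b) are the components of $[u_F(y)+y,u_F(y')+y']=0$.

For (c), apply \eqref{casimir} with $j=2-d$ to $x=[u,F]=[u,e+F]$, where $u\in M$. Only terms with $k_i=2$ survive, and for these $p_i\in u_F(V)$ and $[q^i,x]\in V$.
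\end{proof}

\noindent\textbf{2B.}
We shall use a standard scalar product. Let $\omega$ be the automorphism of $\g$ given by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the group $\mathrm{SL}(2)$ of $\sa$. It sends $e,h,f$ to $-f,-h,-e$, fixes $\z$, and is an involution on $\g^{\rm ev}=\bigoplus\g_{2j}$. On $\g^{\rm ev}$ put
\[
(x,y)=-\kappa(x,\omega y).
\]
This form is symmetric, and the adjoint of $\ad x$ is $-\ad\omega x$. In particular it is $\z$-invariant.

Every compact group of automorphisms of $\g$ preserves a compact real form. Choose one that is preserved by $\mathrm{SU}(2)$, and hence contains $e-f$, $i(e+f)$, $ih$. Let $\mathfrak k_\pm$ be the $\pm1$-eigenspaces of $\omega$ in it. Then $\mathfrak k_+\oplus i\mathfrak k_-$ is a real form of $\g^{\rm ev}$ which contains $e,h,f$ and on which $(\cdot,\cdot)$ is positive definite. We call its elements \emph{real}. The spaces $V$, $M$, $\z$ are spanned by their real elements. Any given automorphism of finite order fixing $\sa$ can be assumed to preserve this real form.

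\medskip
\noindent\textbf{2C.}
\emph{Proof of Theorem \ref{A}.}
Write $\g=\tg^\sigma$, where $\tg$ is simply laced and $\sigma$ is a diagram automorphism. We take $\tg=\g$ if $\g$ is simply laced, and otherwise use
\[
\mathrm B_n\subset\mathrm D_{n+1},\quad\mathrm C_n\subset\mathrm A_{2n-1},\quad\mathrm F_4\subset\mathrm E_6,\quad\mathrm G_2\subset\mathrm D_4.
\]
The non-zero weights of $\tg/\g$ are short roots of $\g$ \cite[\S8.3]{Ka}, so $e$ has depth $d$ in $\tg$ too. Let $\tz$ be the centralizer of $\sa$ in $\tg$, and apply 2B to $\tg$ and $\sigma$. By Theorem \ref{ekv} there is a real $F\in\Ss_\g(e)$ at which $\dim[\tz,F]$ attains its maximum on $V=\g_{-d}$.

The algebra $\tz_F$ is reductive, being the degree zero part of the centralizer of $e+F$. By the fact quoted from \cite{BM}, it has a $\sigma$-stable Cartan subalgebra $\fa$. The centralizer of $\fa$ in $\tg$ is a Levi subalgebra which contains $\sa$ and $F$ and meets $\tz_F$ in $\fa$. It is therefore $\fa\oplus\la$, where $\la$ is semisimple and simply laced, contains $\sa$ and $F$, and meets $\tz_F$ in zero.

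By Proposition \ref{key}(a), $e$ is distinguished in $\la$. Equivalently, $\fa$ is a Cartan subalgebra of $\tz$. Put $\qa=\la^\sigma$. This is a reductive subalgebra of $\g$ in which $\sa$ has zero centralizer, so it is semisimple and $e$ is distinguished in it.

Let $\ca=\qa_{-d}=\{y\in V\mid[\fa,y]=0\}$. The space $[\tz,\ca]$ lies in the sum of the non-zero weight spaces of $\fa$, so
\begin{equation}\label{orth}
[\z,\ca]\perp\ca.
\end{equation}
In particular $\ca\perp[\z,F]$. Conversely, let $y\in V$ be orthogonal to $[\z,F]$, and let $a\in\fa$. Averaging over $\sigma$ shows that $y\perp[\tz,F]$. This space is $\fa$-stable, so $[a,y]\perp[\tz,F]$ as well. On the other hand $[a,y]\in[\tz,F]$. Otherwise $[\tz,F+\varepsilon y]$, which contains $[a,y]$, would have larger dimension for small $\varepsilon\ne0$. As $F$ is real, the form is non-degenerate on $[\tz,F]$. Hence $[a,y]=0$, and $y\in\ca$.

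Thus $V=\ca\oplus[\z,F]$, an orthogonal sum. It follows that $Z(\sa)\ca$ is dense in $V$, so $\qa$ is reducing and $\rk e\le\dim\ca$. By \eqref{orth} we have $[\z,\ca]\subseteq[\z,F]$, that is, $\ca\subseteq\ca_F$. The orbit of $F$ is closed, so Theorem \ref{dk} gives $\dim\ca_F\le\rk e$. Hence $\ca=\ca_F$ is a Cartan subspace. Finally, every element of $\Ss_\g(e)$ has a closed orbit, and so is conjugate to an element of $\Ss_\g(e)\cap\ca=\Ss_\qa(e)$.
\qed

\section{Distinguished nilpotent elements of semisimple type}

\noindent\textbf{3A.}
Throughout 3A, $\g$ is semisimple and simply laced, and $e$ is distinguished, of semisimple type and of even depth $d$. We first turn semisimplicity into a rank condition. The proof recovers a special case of the description of nilpotent parts in \cite{DSJKV}.

\begin{Lemma}\label{crit}
For $F\in V$, the element $e+F$ is semisimple if and only if $\ad F$ is injective on $M$.
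\end{Lemma}

\begin{proof}
If $e+F$ is semisimple, then by \eqref{regular} it commutes with no non-zero nilpotent element. So $\ad F$ is injective on $M$.

Conversely, let $\nu$ be the nilpotent part of $e+F$. By uniqueness of the Jordan decomposition, $\nu=u+y$ with $u\in\g_2$ and $y\in V$. Since $\nu\in[\g,\nu]$, and $\ad\nu$ is a polynomial in $\ad(e+F)$ without constant term, we have
\[
(d+2)y=2\nu-[h,\nu]\in[\g,\nu]\subseteq[\g,e+F].
\]
By the cyclic grading, $y=[z,e+F]$ for some $z\in\g_0$. Then $[z,e]=0$, so $z\in\z=0$ and $y=0$. Thus $\nu$ lies in $M$ and commutes with $F$, and injectivity gives $\nu=0$.
\end{proof}

\begin{Lemma}\label{image}
If $F\in\Ss_\g(e)$, then $[M,V]=[M,F]$.
\end{Lemma}

\begin{proof}
Let $y,y'\in V$. By Lemma \ref{crit}, $u_{F+ty}(y')$ is a rational function of $t$, regular at $0$. Expand it as $u_F(y')-tb+t^2b'+\cdots$. Its bracket with $F+ty$ is constant, so
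\[
[b,F]=[u_F(y'),y],\qquad[b',F]=[b,y].
\]
By the first equation and Proposition \ref{key}(b),(c), $b=b(y,y')$ is bilinear and symmetric, and its values span $M$. Consider $[b(y,y'),y'']$ modulo $[M,F]$. It is symmetric in $y,y'$ and, by the second equation, alternating in $y,y''$. A trilinear map with these two properties is zero.
\end{proof}

Each $u\in M$ is the image of $e$ under a unique homomorphism of $\sa$-modules from the span of $\sa$ to $\g$. Let $h_u=[u,f]$ and $f_u$ be the images of $h$ and $f$. By 2B, $\ad h_u$ is self-adjoint and $\ad f_u$ is adjoint to $\ad u$. The tensor $2e\otimes f+2f\otimes e+h\otimes h$ is invariant and $\z=0$, so
\begin{equation}\label{inv}
2[u,f_v]+2[f_u,v]+[h_u,h_v]=0\qquad(u,v\in M).
\end{equation}

\begin{Proposition}\label{diag}
There are bases $u_1,\dots,u_N$ of $M$ and $w_1,\dots,w_N$ of $[M,V]$, and real vectors $\alpha_1,\dots,\alpha_N$ spanning $V$, such that:
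\begin{itemize}
\item[(a)] $e=\sum u_i$, and $[u_i,y]=(\alpha_i,y)w_i$ for $y\in V$;
\item[(b)] $F\in\Ss_\g(e)$ if and only if $(\alpha_i,F)\ne0$ for all $i$;
\item[(c)] the tensors $\alpha_i\otimes\alpha_i$ are linearly independent;
\item[(d)] $h_{u_i}$ acts on $V$ by $A_i\colon y\mapsto-\lambda_i(\alpha_i,y)\alpha_i$, with $\lambda_i>0$.
\end{itemize}
\end{Proposition}

\begin{proof}
On $\g_{2-d}$ consider the form $B(a,b)=2(a,b)+([f,a],[f,b])$, which is positive definite on real vectors. For $x\in V$ we have $[f_u,x]=0$ and $[h_u,x]=-[f,[u,x]]$. Letting \eqref{inv} act on $x$ and pairing with $y\in V$, we therefore get
\begin{equation}\label{flat}
B([u,x],[v,y])=B([v,x],[u,y]).
\end{equation}
Fix a real $F_0\in\Ss_\g(e)$. By Lemmas \ref{crit} and \ref{image}, the formula
\[
[S_yu,F_0]=[u,y]
\]
defines operators $S_y$ on $M$, and $B([u,F_0],[v,F_0])$ is a Euclidean scalar product on the real part of $M$. Equation \eqref{flat} with $y=F_0$ says that each $S_x$ is self-adjoint. For general $y$ it then says that $S_yS_x$ is self-adjoint, so these operators commute.

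Choose a real orthogonal basis $u_i$ of common eigenvectors. Write the eigenvalues of $S_y$ as $(\alpha_i,y)$, and put $w_i=[u_i,F_0]$. Then $[u_i,y]=(\alpha_i,y)w_i$, and (b) follows from Lemma \ref{crit}. The $\alpha_i$ span $V$ because $\ad e$ is injective on $V$.

Write $e=\sum c_iu_i$. Then
\begin{equation}\label{gaudin}
u_F(y)=\sum_ic_i\frac{(\alpha_i,y)}{(\alpha_i,F)}\,u_i\qquad(F\in\Ss_\g(e)).
\end{equation}
Since $(\alpha_i,F_0)=1$, we have $[u_{F_0}(y),y']=\sum c_i(\alpha_i,y)(\alpha_i,y')w_i$. By Proposition \ref{key}(c) these vectors span $[M,V]$, which means that the tensors $c_i\,\alpha_i\otimes\alpha_i$ are linearly independent. This proves (c). It also lets us rescale the $u_i$ and $w_i$ so that all $c_i=1$, proving (a).

Finally, the $w_i$ are $B$-orthogonal and $[f,[e,y]]=dy$, so
\[
(\alpha_i,y)B(w_i,w_i)=B([e,y],w_i)=(d+2)(y,[f,w_i]).
\]
Thus $[f,w_i]$ is a positive multiple of $\alpha_i$, which gives (d).
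\end{proof}

Put $R=\{\alpha_1,\dots,\alpha_N\}$.

\begin{Lemma}\label{planes}
Two distinct elements of $R$ are orthogonal if and only if their plane contains no third element of $R$.
\end{Lemma}

\begin{proof}
By the Leibniz rule and \eqref{inv}, $(\ad f)^2[u,v]=3[h_u,h_v]$ for $u,v\in M$. So Proposition \ref{key}(b) and \eqref{gaudin} show that, for fixed $F\in\Ss_\g(e)$, the operators
\[
\sum_i\frac{(\alpha_i,y)}{(\alpha_i,F)}\,A_i\qquad(y\in V)
\]
commute with each other.

Let $\Pi$ be the plane of $\alpha_1$ and $\alpha_2$. Choose $x\perp\Pi$ that is not orthogonal to any element of $R\setminus\Pi$. Replacing $F$ by $F+tx$ and letting $t\to\infty$, we see that the sums taken over $\alpha_i\in\Pi$ only also commute. For $y=F$ such a sum is $A_\Pi=\sum_{\alpha_i\in\Pi}A_i$. Taking the residue of a general one along $(\alpha_1,F)=0$ gives $[A_\Pi,A_1]=0$. Hence
\[
\sum_{\alpha_i\in\Pi}\lambda_i(\alpha_i,\alpha_1)\alpha_i\in\R\alpha_1.
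\]
If $R\cap\Pi$ has two elements, this gives $(\alpha_1,\alpha_2)=0$. Otherwise it has exactly three, by Proposition \ref{diag}(c). In that case $(\alpha_1,\alpha_2)=0$ would make $\alpha_1$ orthogonal to the third element too, and so to $\Pi$, which is impossible.
\end{proof}

\noindent\textbf{3B.}
These properties characterize type A.

\begin{Lemma}\label{typeA}
Let $R$ be a spanning subset of a Euclidean space of dimension $r\ge1$. Suppose that
\begin{itemize}
\item[(i)] the tensors $\alpha\otimes\alpha$, $\alpha\in R$, are linearly independent;
\item[(ii)] two distinct elements are orthogonal exactly when their plane contains no third;
\item[(iii)] $R$ is not a union of two non-empty mutually orthogonal subsets.
\end{itemize}
Then, after rescaling its elements, $R=\{z_i-z_j\mid0\le i<j\le r\}$, where $z_0=0$ and $z_1,\dots,z_r$ is a basis.
\end{Lemma}

\begin{proof}
We regard elements of $R$ up to scalars. By (i), a subspace of dimension $k$ contains at most $k(k+1)/2$ of them. Choose linearly independent, pairwise non-orthogonal $z_1,\dots,z_k\in R$ with $k$ as large as possible, and let $L$ be their span. The plane of $z_i,z_j$ contains a third element $z_{ij}$. By the bound, the $z_i$ and $z_{ij}$ exhaust $R\cap L$. In particular, no element of $R\cap L$ involves three of the $z_i$.

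Rescale so that $z_{1j}=z_1-z_j$. For distinct $i,j>1$, the plane of $z_{1i},z_j$ contains no third element. So $(z_{1i},z_j)=0$ and $(z_{1i},z_{1j})=(z_{1i},z_1)\ne0$. The plane of $z_{1i},z_{1j}$ thus contains a third element, which can only be $z_i-z_j$. Putting $z_0=0$, we have $R\cap L=\{z_i-z_j\mid0\le i<j\le k\}$.

Suppose $k<r$. By (iii), some $\beta\in R\setminus L$ is not orthogonal to $L$, so the numbers $b_i=(\beta,z_i)$, $0\le i\le k$, are not all equal. Each pair $\{i,j\}$ with $b_i\ne b_j$ yields a third element in the plane of $\beta$ and $z_i-z_j$. These elements are distinct and lie outside $L$. But $L+\R\beta$ has room for only $k+1$ elements outside $L$, including $\beta$, so there are at most $k$ such pairs.

A value taken $p$ times by the $b_i$ accounts for $p(k+1-p)\ge k$ pairs, with equality only for $p=1$ or $k$. Hence all the $b_i$ but one, say $b_s$, coincide. Then $\beta$ and the vectors $z_s-z_i$, $i\ne s$, are $k+1$ independent, pairwise non-orthogonal elements of $R$. This contradicts the choice of $k$.
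\end{proof}

\noindent\textbf{3C.}
\emph{Proof of Theorem \ref{B}.}
Let $\g$ be any simple Lie algebra, let $e$ be distinguished and of semisimple type, and take $\la\subseteq\tg$ as in 2C. Since $\z=0$, we have $V=\ca\subseteq\la_{-d}$. Proposition \ref{diag}(b), applied to $\la$, shows that $V\setminus\Ss_\g(e)$ is a finite union of proper subspaces.

Let $G_0$ be the connected group with Lie algebra $\g_0$. It acts irreducibly on $V$, as $\g$ is simple. The $G_0$-orbit $O$ of a lowest root vector is irreducible and spans $V$, so it contains some $F\in\Ss_\g(e)$. By \eqref{regular}, $\ad F$ is injective on $\g_d$. Dually $[\g_0,F]=V$, so $O$ is dense. But $O\cup\{0\}$ is closed, as for any orbit of an extremal weight vector. Hence $O=V\setminus\{0\}$, and
\begin{equation}\label{nonzero}
[y,X]\ne0\quad\text{for all non-zero }y\in V,\ X\in\g_d.
\end{equation}
Moreover $V$ contains no short root vector, since such a vector is not conjugate to a long one. By the description of the weights of $\tg/\g$, we get $\tg_{-d}=V$. Therefore $V=\la_{-d}$ and $\Ss_\g(e)=\Ss_\la(e)$.

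Let $R\subset V$ be the set attached to $\la$ in 3A. It satisfies (i) and (ii) of Lemma \ref{typeA}. Suppose $R=R_1\sqcup R_2$ with $R_1\perp R_2$, and take $y_1\in R_1$, $y_2\in R_2$. Split $e=\sum u_i$ accordingly as $e_1+e_2$. Then $[e_1,e_2]=[e_1,e]=0$ and $[e_1,y_2]=[e_2,y_1]=0$. So the non-zero element $(\ad e)^dy_1=(\ad e_1)^dy_1$ of $\g_d$ commutes with $y_2$, contrary to \eqref{nonzero}. Thus (iii) holds as well.

By Lemma \ref{typeA} and Proposition \ref{diag}(b), $F\in\Ss_\g(e)$ exactly when the numbers $(z_0,F),\dots,(z_r,F)$ are distinct. Subtracting their mean from each of them gives the required isomorphism.
\qed

\section{The answer in terms of the product on $\g_{-d}$}

The classification is now proved. In \cite[Proposition 5.13, Theorem 5.18]{EJK} it is restated by means of the product
\[
x*y=[(\ad e)^nx,y],\qquad x,y\in V=\g_{-d},\quad n=d/2.
\]
We have $[(\ad e)^ix,(\ad e)^jy]=0$ for $i+j=n-1$, by degree. Applying $\ad e$ to these equations gives $x*y=(-1)^{n+1}y*x$.

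\begin{Proposition}\label{gen}
Let $e$ be of semisimple type in a simple Lie algebra $\g$, with $\rk e=\dim V$. Then $e+F$ is semisimple if and only if $F$ lies in no proper subalgebra of $(V,*)$.
\end{Proposition}

\begin{proof}
Here every reducing subalgebra contains $V$. If such a subalgebra is a direct sum of ideals $\mathfrak b\oplus\mathfrak b'$, then $\kappa([\g_0,\mathfrak b_{-d}],\mathfrak b'_d)=0$, so $\mathfrak b_{-d}$ is $\g_0$-stable. Hence $V$ lies in one simple ideal, and so does $e$, being of semisimple type. We may therefore assume that $e$ is irreducible. The case $r=\dim V=1$ is clear, so let $r\ge2$.

We first check that $x*x\ne0$ for some $x$. This is the only place where we consult a list. By \cite[Remark 5.4]{EKV}, $e$ is one of the elements in the first row below. It is principal in the subalgebra written under it (see the tables in \cite{So}; the two sums of type B inside E$_8$ lie in D$_8$).
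\[
\begin{array}{cccccc}
\mathrm D_{2k+2}(a_k)&\mathrm F_4(a_2)&\mathrm E_7(a_5)&\mathrm E_8(a_5)&\mathrm E_8(a_6)&\mathrm E_8(a_7)\\
\mathrm B_{k+1}{+}\mathrm B_k&\mathrm C_3{+}\mathrm A_1&\mathrm A_5{+}\mathrm A_2&\mathrm B_6{+}\mathrm B_1&\mathrm B_5{+}\mathrm B_2&\mathrm A_5{+}\mathrm A_2{+}\mathrm A_1
\end{array}
\]
In each case $n$ is odd, and the first summand is $\mathfrak{sl}(n+1)$, $\mathfrak{sp}(n+1)$ or $\mathfrak{so}(n+2)$. Write the component of $e$ in it as $J=\sum E_{i,i+1}$. Take $x=E_{n+1,1}$ in the first two cases and $x=E_{n+1,1}+E_{n+2,2}$ in the third. The formula $(\ad J)^nx=\sum(-1)^i\binom niJ^{n-i}xJ^i$ gives $x*x=-2x$ and $x*x=(n-2)x$ respectively. Both are non-zero.

Regard the vectors $z_1,\dots,z_r$ of 3C as coordinates on $V$, with $z_0=0$. Each hyperplane $z_i=z_j$ is a subalgebra, because it is the centralizer in $V$ of an element commuting with $e$. Thus $z_i(x*x)=z_i(x)\ell_i(x)$ for linear forms $\ell_1,\dots,\ell_r$, and $\ell_i-\ell_j=c_{ij}(z_i-z_j)$. Summing around triangles shows that all $c_{ij}$ have the same value $c$. So for some linear form $\ell$,
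\[
x*x=cx^2+\ell(x)x,
\]
where $x^2$ is the coordinatewise square.

Suppose $c=0$. Then $\ell$ is real, and we can take a real $x\ne0$ with $\ell(x)=0$. As $n$ is odd, $\omega$ negates $(\ad e)^nx$, so multiplication by $x$ is self-adjoint. Hence $0=2(x*x,y)=2(x,x*y)=\ell(y)(x,x)$ for all $y$. This forces $*=0$, which we have excluded.

So $c\ne0$, and the commutative product $*$ has the same subalgebras as the coordinatewise product on $\C^r$. By the Vandermonde determinant, $F$ generates the latter algebra exactly when $z_1(F),\dots,z_r(F)$ are non-zero and distinct. This is the condition found in 3C.
\end{proof}

\begin{Remark}
When $\rk e<\dim V$, the conditions printed in \cite[Theorem 5.18, cases (b) and (c)]{EJK} are not necessary for semisimplicity. They should be replaced by the description following Theorem \ref{B}.

To see this, let $e\in\mathfrak{sl}(kp)$ have $p$ Jordan blocks of size $k$. Then $V$ is the space of $p\times p$ matrices, $F*F'=\pm(FF'+(-1)^kF'F)$, and $(e+F)^k=\operatorname{diag}(F,\dots,F)$. Thus $e+F$ is semisimple whenever $F$ is invertible and diagonalizable, as noted in \cite[\S4]{EKV}. Take $k=2$ and $F=\operatorname{diag}(1,-1,2)$, or $k=3$, $p=2$ and $F=1$. In both examples multiplication by $F$ does not have maximal rank, although cases (b)(i) and (c) require it. In case (b)(ii) one has $d=2$, and $e+f$ is semisimple although $f*f=-2f$ is proportional to $f$.
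\end{Remark}

\end{document}
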